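\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\DR}{\mathrm{DR}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kk}{\mathbf k}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathsf G}
\newcommand{\DMR}{\mathsf{DMR}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\qd}{\mathrm{quad}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{definition} \newtheorem{rem}[thm]{Remark}}
{\theoremstyle{definition} \newtheorem{defn}[thm]{Definition}}
\numberwithin{equation}{subsection}


\begin{document}

\baselineskip 16pt

\title[The double shuffle bitorsor]{The double shuffle bitorsor: \\ a short algebraic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Furusho used `Betti' harmonic coproducts to describe the groups acting from the right on the double shuffle torsor and on two stabilizer torsors, and showed that these groups contain the Grothendieck-Teichm\"uller group. We deduce this theorem from two computations: the evaluation of the pentagon equation on one vector of an explicit module, and the residue of a group-like Laurent series. Racinet's torsor theorem, Furusho's theorem and the compatibility of associators with the harmonic coproducts are proved on the way.
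\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

The solutions of the double shuffle equations over a commutative $\mathbb Q$-algebra $\kk$ form a set $\DMR^{\DR,\B}(\kk)$, which is a torsor under a group $\DMR^\DR(\kk)$ (\cite{Rac}) and contains the set $\mathsf M(\kk)$ of associators (\cite{Fur}). The main theorem of \cite{EF3} (Theorem 3.14, in \S3.7) identifies the group $\DMR^\B(\kk)$ which acts on this torsor from the right, does the same for three related torsors, and establishes the inclusions
$$
\mathsf{GT}(\kk)^{\mathrm{op}}\subset\DMR^\B(\kk)\subset\Stab(\Delta^{\M,\B})(\kk)\subset\Stab(\Delta^{\W,\B})(\kk).
$$
The aim of this paper is to give a short and complete proof of this theorem (Theorem \ref{thm:main}).

The proof in \cite{EF3} is a formal deduction, through \cite{EF2}, from two substantial inputs. The first is that associators intertwine the Betti and de Rham harmonic coproducts. This is the object of the 106 pages of \cite{EF1}, where each coproduct is realized in terms of braids, following Deligne and Terasoma (\cite{DT}), and the two realizations are compared; see \cite{EY,Ma1} for later treatments of this geometry. The second input is Racinet's theorem, together with its stabilizer interpretation (\cite{EF0}). Both are obtained by integrating statements on Lie algebras.

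We use neither input. Instead, we prove the following two statements directly.

(A) {\it The pentagon equation implies the double shuffle equations} (Proposition \ref{prop:A}). We write down an action of the infinitesimal braid Lie algebra $\mathfrak t_4$ on $\M\oplus\M^{\otimes2}$, where $\M$ is the module carrying the harmonic coproduct, and apply the pentagon equation to one vector.

(B) {\it Any solution of the double shuffle equations intertwines the harmonic coproducts} (Proposition \ref{prop:B}). A solution gives rise to a product $T$ of three group-like Laurent series. The residue of the equation $\Delta(T)=T\otimes T$ determines $T$, which turns out to be the image of the series defining the Betti coproduct.

Thus the Betti coproduct is reached from the double shuffle equations alone, and needs no geometric realization. The same computation, with a parameter set to zero, treats the group $\DMR^\DR(\kk)$, so that Racinet's theorem needs no separate proof. Braid groups, the bar construction, perverse sheaves and the double shuffle Lie algebra do not appear. Beyond the definitions of the objects in the theorem, we only borrow Drinfeld's results that a rational associator exists and that $\mathsf{GT}$ acts on associators (\S\ref{sect:assoc}); these are also used in \cite{EF3}.

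Statement (A) is Furusho's theorem, and (B) is contained in \cite{EF2}, Theorem 3.1; our contribution lies in their proofs. These draw on earlier ideas, notably Furusho's use of two-variable polylogarithms, Racinet's Lie algebraic argument, and the multitangent functions of Ecalle and Bouillot. Remarks \ref{rem:A} and \ref{rem:B} give the details.

We gather the definitions in \S\ref{sect:1}, prove (A) in \S\ref{sect:2} and (B) in \S\ref{sect:3}, and deduce the theorem in \S\ref{sect:4}. Sections \ref{sect:2} and \ref{sect:3} are independent of each other.

\subsubsection*{Notation}
We fix a commutative unital $\mathbb Q$-algebra $\kk$. Algebras, modules and tensor products are completed with respect to the degree, maps between them are continuous, and we omit the hats used in \cite{EF3}. The coefficient of a word $w$ in a series $v$ is denoted $(v|w)$. A series $v$ is {\it group-like} for a coproduct $\Delta$ if its constant term is $1$ and $\Delta(v)=v\otimes v$.

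\section{Basic material}\label{sect:1}

We recall the harmonic coproducts in \S\ref{sect:coproducts}, the twisted Magnus group in \S\ref{sect:group}, the subsets of this group which enter the theorem in \S\ref{sect:subsets}, and Drinfeld's results in \S\ref{sect:assoc}. The three lemmas of this section are formal. They can be found in \cite{EF2,EF3}, and we include their proofs.

\subsection{The algebra $\W$, the module $\M$ and their coproducts}\label{sect:coproducts}

Let $\V:=\kk\langle\langle e_0,e_1\rangle\rangle$ be the Hopf algebra in which $e_0,e_1$ are primitive of degree $1$. Let $S$ be its antipode and $\mathcal G(\V)$ its set of group-like elements. In $\V^{\otimes2}$, we write $e_i,f_i$ for $e_i\otimes1,1\otimes e_i$. If $\Phi\in\mathcal G(\V)$ has no linear terms, then $\log\Phi$ is a series of Lie brackets, so
\begin{equation}\label{eq:central}
\Phi(a+z,b)=\Phi(a,b)\ \text{ if }[z,a]=[z,b]=0,\qquad \Phi(a,b)=1\ \text{ if }[a,b]=0.
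\end{equation}

We identify the completed group algebra of the free group on $X_0,X_1$ with $\V$ by $X_i=\exp(e_i)$; this is the map $\mathrm{iso}^\V$ of \cite{EF3}. As $\V(X_i-1)=\V e_i$, the Betti and de Rham versions of the algebra and of the module of \cite{EF3} both become
$$
\W:=\kk\oplus\V e_1,\qquad \M:=\V/\V e_0.
$$
Let $\pi:\V\to\W$ be the projection along $\V e_0$, and let $1_\M\in\M$ be the class of $1$. The map $w\mapsto w1_\M$ is an isomorphism $\W\to\M$ of left $\W$-modules, with inverse $v1_\M\mapsto\pi(v)$.

The algebra $\W$ is topologically free on the elements $y_n:=-e_0^{n-1}e_1$, $n\geq1$. Set also $y_n^\pm:=(X_0^{\pm1}-1)^{n-1}X_0^{\pm1}(1-X_1^{\pm1})$ for $n\geq1$, and $y_0=y_0^\pm:=1$. The {\it harmonic coproducts} (\cite{EF1}, \S\S1.2 and 2.3) are the morphisms of filtered algebras $\W\to\W^{\otimes2}$ given by
$$
\Delta^{\W,\DR}:y_n\mapsto\sum_{i+j=n}y_i\otimes y_j,\qquad
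\Delta^{\W,\B}:y_n^\pm\mapsto\sum_{i+j=n}y_i^\pm\otimes y_j^\pm,\quad X_1\mapsto X_1\otimes X_1.
$$
The element $e_1$ is primitive for both. For $\omega\in\{\B,\DR\}$, the map $\Delta^{\M,\omega}:\M\to\M^{\otimes2}$ is the transport of $\Delta^{\W,\omega}$ by $\W\simeq\M$. We write $\Delta^\omega$ for either map, and $\Delta$ for $\Delta^\DR$. For a polynomial $q$, the definition of $\Delta$ reads
\begin{equation}\label{eq:Delta}
\Delta(q(e_0)e_1)=q(e_0)e_1+q(f_0)f_1-\frac{q(e_0)-q(f_0)}{e_0-f_0}\,e_1f_1.
\end{equation}

For $v\in\V$, set $p_v(t):=\sum_{n\geq0}(v|e_0^ne_1)t^n$. Then $p_v=p_{\pi(v)}$, and
\begin{equation}\label{eq:additive}
p_{ww'}=p_w+p_{w'}\quad\text{for }w,w'\in1+\V e_1.
\end{equation}

\subsection{The group $\G(\kk)$ and its actions}\label{sect:group}

For $x=(\mu,g)$ in $\G(\kk):=\kk^\times\times\mathcal G(\V)$, let $\mathrm{aut}_x$ be the Hopf algebra automorphism $e_0\mapsto\mu ge_0g^{-1}$, $e_1\mapsto\mu e_1$ of $\V$. Set
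$$
x\circledast(\mu',g'):=(\mu\mu',\mathrm{aut}_x(g')g).
$$
One has $\mathrm{aut}_{x\circledast x'}=\mathrm{aut}_x\circ\mathrm{aut}_{x'}$, so $\circledast$ is associative. It is a group law, the inverse of $x$ being $(\mu^{-1},\mathrm{aut}_x^{-1}(g^{-1}))$. Under our identification, the groups $\G^\DR(\kk)$ and $\G^\B(\kk)$ of \cite{EF3} are both equal to $\G(\kk)$, and the bitorsor $\G^{\DR,\B}(\kk)$ is $\G(\kk)$ with its left and right translations.

For $g\in\mathcal G(\V)$, define $\gamma_g\in1+t\kk[[t]]$, $\Psi_g\in\V$ and $\psi_g\in\W$ by
$$
\gamma_g'/\gamma_g=-p_g,\qquad\Psi_g:=\gamma_g(e_1)^{-1}g,\qquad\psi_g:=\pi(\Psi_g)=\gamma_g(e_1)^{-1}\pi(g).
$$
So $\gamma_g(t)$ is the series $\Gamma_g(-t)$ of \cite{EF3}. For $x=(\mu,g)$, define an algebra automorphism $\alpha_x$ of $\V$, which restricts to $\W$, and an automorphism $\theta_x$ of $\M$ by
$$
\alpha_x(e_0):=\mu\Psi_ge_0\Psi_g^{-1},\qquad\alpha_x(e_1):=\mu e_1,\qquad\theta_x(v1_\M):=\alpha_x(v)\Psi_g1_\M.
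$$
These are the maps denoted ${}^\Gamma\!\mathrm{aut}_x$ in \cite{EF3}, or ${}^\Gamma\!\mathrm{comp}_x$ when the source is regarded as Betti and the target as de Rham.

\begin{lem}\label{lem:actions}
The maps $\alpha_x$ and $\theta_x$ define actions of $\G(\kk)$ on $\W$ and $\M$. The formula
$$
(\mu,g)\cdot(a,b,c):=\big(\mu a+(g|e_0),\ \mu b+(g|e_1),\ \mu^2c+24(g|e_0e_1)\big)
$$
defines an action of $\G(\kk)$ on $\kk^3$.
\end{lem}

\begin{proof}
Let $x=(\mu,g)$ and $g'':=\mathrm{aut}_x(g')g$. Since $\mathrm{aut}_x(\V e_0)g\subset\V e_0$, one has $\pi(g'')=\mathrm{aut}_x(\pi(g'))\pi(g)$. For $w\in\W$, one has $p_{\mathrm{aut}_x(w)}(t)=\mu p_w(\mu t)$, because $g$ commutes with $e_0$ modulo the ideal generated by $e_1$. By \eqref{eq:additive},
$$
p_{g''}(t)=p_g(t)+\mu p_{g'}(\mu t).
$$
Together with $(g''|e_0)=(g|e_0)+\mu(g'|e_0)$, this gives the statement on $\kk^3$. It also gives $\gamma_{g''}(t)=\gamma_g(t)\gamma_{g'}(\mu t)$. Hence $\Psi_{g''}=\alpha_x(\Psi_{g'})\Psi_g$, which implies the statements on $\W$ and $\M$.
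\end{proof}

\subsection{Some subsets of $\G(\kk)$}\label{sect:subsets}

A {\it bitorsor} $(L,X,H)$ is a nonempty set $X$ with commuting free and transitive actions of a group $L$ from the left and of a group $H$ from the right. A permutation of $X$ commuting with $L$ is determined by the image of one point. Hence $H$ is the group of all such permutations, which is called the group {\it attached} to the torsor $(L,X)$.

Given two points $z^\B,z^\DR$ of a $\G(\kk)$-set, let $\Stab(z^\omega)(\kk)$ be the stabilizer of $z^\omega$, and set $\Stab(z^{\DR/\B})(\kk):=\{x\in\G(\kk)\mid x\cdot z^\B=z^\DR\}$.

\begin{lem}\label{lem:transporter}
If $\Stab(z^{\DR/\B})(\kk)$ is nonempty, it is a bitorsor under left translations by $\Stab(z^\DR)(\kk)$ and right translations by $\Stab(z^\B)(\kk)$.
\end{lem}

\begin{proof}
If it contains $x$, it is equal both to $\Stab(z^\DR)(\kk)\circledast x$ and to $x\circledast\Stab(z^\B)(\kk)$.
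\end{proof}

Let $\G(\kk)$ act on maps $F:\W\to\W^{\otimes2}$ by $x\cdot F:=\alpha_x^{\otimes2}\circ F\circ\alpha_x^{-1}$, and on maps $\M\to\M^{\otimes2}$ in the same way through $\theta_x$. This defines $\Stab(\Delta^{\mathcal X,\omega})(\kk)$ and $\Stab(\Delta^{\mathcal X,\DR/\B})(\kk)$ for $\mathcal X\in\{\W,\M\}$.

The points $\kappa^\DR:=(0,0,0)$ and $\kappa^\B:=(0,0,-1)$ of $\kk^3$ likewise give three sets, denoted $\G_\qd^\DR(\kk)$, $\G_\qd^{\DR,\B}(\kk)$ and $\G_\qd^\B(\kk)$. They consist of the pairs $(\mu,g)$ such that $g$ has no linear terms and $24(g|e_0e_1)$ equals $0$, $\mu^2$ and $\mu^2-1$ respectively.

\begin{defn}[\cite{Rac,EF2,EF3}]
(a) For $\nu\in\kk$, $\DMR_\nu(\kk)$ is the set of all $\Phi\in\mathcal G(\V)$ without linear terms, such that $(\Phi|e_0e_1)=\nu^2/24$ and $\psi_\Phi$ is group-like for $\Delta$.

(b) $\DMR^\DR(\kk):=\kk^\times\times\DMR_0(\kk)$ and $\DMR^{\DR,\B}(\kk):=\{(\mu,\Phi)\in\G(\kk)\mid\Phi\in\DMR_\mu(\kk)\}$.

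(c) $\DMR^\B(\kk):=\G_\qd^\B(\kk)\cap\Stab(\Delta^{\M,\B})(\kk)$ and $\DMR_0^\B(\kk):=\{g\mid(1,g)\in\DMR^\B(\kk)\}$.
\end{defn}

\begin{lem}\label{lem:MW}
Let $x=(\mu,g)\in\G(\kk)$ and $\omega,\omega'\in\{\B,\DR\}$. Then $x\cdot\Delta^{\M,\omega}=\Delta^{\M,\omega'}$ if and only if $x\cdot\Delta^{\W,\omega}=\Delta^{\W,\omega'}$ and $\psi_g$ is group-like for $\Delta^{\omega'}$.
\end{lem}

\begin{proof}
Under $\M\simeq\W$, one has $\theta_x(w)=\alpha_x(w)\psi_g$. So the first condition says that
$$
\alpha_x^{\otimes2}(\Delta^\omega(w))\,(\psi_g\otimes\psi_g)=\Delta^{\omega'}(\alpha_x(w))\,\Delta^{\omega'}(\psi_g)\quad\text{for all }w\in\W.
$$
For $w=1$, this says that $\psi_g$ is group-like. When this holds, the invertible factor $\psi_g\otimes\psi_g$ cancels.
\end{proof}

\subsection{Associators}\label{sect:assoc}

The Lie algebra $\mathfrak t_4$ has generators $t_{ij}=t_{ji}$ of degree $1$, for $i\neq j$ in $\{1,2,3,4\}$, and relations $[t_{ij},t_{ik}+t_{jk}]=[t_{ij},t_{kl}]=0$ for distinct $i,j,k,l$. An {\it associator} is a pair $(\mu,\Phi)\in\G(\kk)$ satisfying the hexagon equations and the pentagon equation
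\begin{equation}\label{eq:pentagon}
\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34})=\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23})
\end{equation}
in $U(\mathfrak t_4)$. Let $\mathsf M(\kk)$ be the set of associators. The Grothendieck-Teichm\"uller group, with its opposite product, is a subgroup $\mathsf{GT}(\kk)^{\mathrm{op}}$ of $\G(\kk)$. We use the following facts from \cite{Dr}, \S5.

\begin{itemize}
\item[(D1)] $\mathsf M(\kk)\subset\G_\qd^{\DR,\B}(\kk)$. This is the part of degree $\leq2$ of the equations.
\item[(D2)] $\mathsf M(\mathbb Q)$ contains an element $x_0=(1,\Phi_0)$ ({\it loc.\ cit.}, Proposition 5.3).
\item[(D3)] If $y\in\mathsf{GT}(\kk)^{\mathrm{op}}$, then $x_0\circledast y\in\mathsf M(\kk)$.
\end{itemize}
Drinfeld works over fields. Statement (D3) follows for all $\kk$, since $\mathsf M$ is closed in $\G$, and $\mathsf{GT}$, as an affine group scheme over $\mathbb Q$, is reduced.

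\section{The inclusion $\mathsf M(\kk)\subset\DMR^{\DR,\B}(\kk)$}\label{sect:2}

We construct a $\mathfrak t_4$-module in \S\ref{sect:module} and evaluate the pentagon equation in it in \S\ref{sect:evaluation}. Here $e_i$ acts on $\M$, and $e_i,f_i$ act on $\M^{\otimes2}$, by the left module structures. In particular $e_01_\M=0$.

\subsection{A $\mathfrak t_4$-module}\label{sect:module}

Define a degree-preserving linear map $P:\M\to\M^{\otimes2}$ by
$$
P(1_\M):=0,\qquad P(e_0^ne_1m):=f_0^nf_1\Delta(m)\quad(n\geq0,\ m\in\M),
$$
and set $d:=f_0-e_0-e_1$.

\begin{lem}\label{lem:P}
The following equalities of maps $\M\to\M^{\otimes2}$ hold:
$$
\text{\rm(a) }Pe_0=f_0P,\qquad\text{\rm(b) }Pe_1=f_1\Delta,\qquad\text{\rm(c) }\Delta e_1=(e_1+f_1)\Delta,\qquad\text{\rm(d) }\Delta e_0=e_0\Delta+dP.
$$
\end{lem}

\begin{proof}
(a), (b) and (c) are read off from the definitions. Both sides of (d) vanish on $1_\M$. They agree on $e_0^ne_1m$, because $\Delta(e_0^{n+1}e_1)-e_0\Delta(e_0^ne_1)=df_0^nf_1$ by \eqref{eq:Delta}.
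\end{proof}

\begin{lem}\label{lem:module}
There is an action of $\mathfrak t_4$ on $\mathcal N:=\M\oplus\M^{\otimes2}$ such that
\begin{align*}
t_{12}(m,n)&=(e_0m,\ e_0n+dPm),& t_{13}(m,n)&=(0,\ d(n-Pm)),& t_{23}(m,n)&=(0,\ e_1n),\\
t_{24}(m,n)&=(e_1m,\ f_1\Delta m),& t_{34}(m,n)&=(0,\ f_1(n-\Delta m)),
\end{align*}
and such that the sum of the six generators acts by zero.
\end{lem}

\begin{proof}
Set $t_{ijk}:=t_{ij}+t_{ik}+t_{jk}$. Then
\begin{equation}\label{eq:diagonal}
\begin{gathered}
t_{123}(m,n)=(e_0m,f_0n),\qquad(t_{24}+t_{34})(m,n)=(e_1m,f_1n),\\
t_{234}(m,n)=(e_1m,(e_1+f_1)n).
\end{gathered}
\end{equation}
The diagonal operator $t_{23}$ commutes with $t_{123}$ and $t_{234}$. The four parts of Lemma \ref{lem:P} give, in order,
\begin{gather*}
[t_{123},t_{13}]=0,\qquad t_{13}t_{24}=0=t_{24}t_{13},\qquad[t_{234},t_{34}]=0,\\
t_{34}t_{12}(m,n)=(0,\ e_0f_1(n-\Delta m))=t_{12}t_{34}(m,n).
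\end{gather*}
If $t_{ijk}$ commutes with two of its summands, it commutes with the third. So all the relations which do not involve $t_{14}$ hold.

The others follow formally. As the six operators add up to zero,
$$
[t_{ij},t_{ik}+t_{jk}]+[t_{ij},t_{il}+t_{jl}]+[t_{ij},t_{kl}]=0.
$$
If $\{i,j\}\neq\{1,4\}$, exactly one of these brackets involves $t_{14}$, so all three vanish. Finally, for $k=2,3$, the operator $t_{14k}$ commutes with $t_{1k}$ and $t_{4k}$, hence with $t_{14}$.
\end{proof}

\subsection{The pentagon equation in $\mathcal N$}\label{sect:evaluation}

The operators $t_{ij}$ raise the degree by $1$, so formal series in them act on $\mathcal N$.

\begin{prop}\label{prop:A}
If $\Phi\in\mathcal G(\V)$ has no linear terms and satisfies \eqref{eq:pentagon}, then $\psi_\Phi$ is group-like for $\Delta$. Consequently $\mathsf M(\kk)\subset\DMR^{\DR,\B}(\kk)$.
\end{prop}

\begin{proof}
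By \eqref{eq:central}, the pentagon equation may be written
$$
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{123},t_{34})=\Phi(t_{23},t_{34})\,\Phi(t_{123},t_{24}+t_{34})\,\Phi(t_{12},t_{23}).
$$
We apply both sides to $v:=(1_\M,1_\M\otimes1_\M)$. Set $\varphi:=\Phi1_\M$, and let $\beta(t,u)$ be the image of $\pi(\Phi)$ in the commutative algebra $\kk[[t,u]]$ under $e_0\mapsto t$, $e_1\mapsto u$.

{\it Left side.} The operators $t_{123}$ and $t_{34}$ kill $v$. By Lemma \ref{lem:P}, (d) and (c), the map $m\mapsto(m,\Delta m)$ intertwines $e_0,e_1$ with $t_{12},t_{23}+t_{24}$. So the result is $(\varphi,\Delta\varphi)$.

{\it Right side.} The operators $t_{12},t_{23}$ kill $(1_\M,0)$ and act on $0\oplus\M^{\otimes2}$ by $e_0,e_1$. So $\Phi(t_{12},t_{23})v=(1_\M,\varphi\otimes1_\M)$. By \eqref{eq:diagonal}, the middle factor takes this vector to $(\varphi,\varphi\otimes\varphi)$. Next, $t_{23},t_{34}$ act on $0\oplus\M^{\otimes2}$ by the commuting operators $e_1,f_1$, so $\Phi(t_{23},t_{34})$ is the identity there. Since $t_{23}(m,0)=0$ and $t_{34}(m,0)=(0,-f_1\Delta m)$, only the words of $\pi(\Phi)$ contribute on $(m,0)$, and
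$$
\Phi(t_{23},t_{34})(m,n)=\big(m,\ n+(1-\beta(e_1,f_1))\Delta m\big).
$$

Comparing the second components of the two sides, we obtain
\begin{equation}\label{eq:beta}
\beta(e_1,f_1)\Delta(\varphi)=\varphi\otimes\varphi.
\end{equation}
We now view this as an equality in $\W^{\otimes2}$, with $\varphi=\pi(\Phi)$. Let $\chi:\W\to\kk[[t]]$ be the algebra morphism $y_n\mapsto(-t)^n/n!$. It takes $e_1$ to $t$, and $\chi^{\otimes2}(\Delta w)=\chi(w)(t+u)$ by the binomial formula. So $b:=\chi(\varphi)$ satisfies
$$
\beta(t,u)b(t+u)=b(t)b(u).
$$
One has $b(u)=1+O(u^2)$ and $\beta(t,u)=1+p_\Phi(t)u+O(u^2)$. The coefficient of $u$ gives $p_\Phi b+b'=0$, so $b=\gamma_\Phi$. Hence $\beta(t,u)=\gamma_\Phi(t)\gamma_\Phi(u)/\gamma_\Phi(t+u)$, and \eqref{eq:beta} says that $\gamma_\Phi(e_1)^{-1}\varphi=\psi_\Phi$ is group-like. The last statement follows by (D1).
\end{proof}

\begin{rem}\label{rem:A}
Proposition \ref{prop:A} is due to Furusho (\cite{Fur}), who pairs the pentagon equation with elements of a bar complex attached to two-variable polylogarithms. The module $\mathcal N$ is an algebraic substitute for the differential equations of these functions. It is also related to the matrix representation of \cite{EF1}. The form \eqref{eq:beta} of the double shuffle equation comes from the work of Deligne and Terasoma (\cite{DT}). Other proofs go through the confluence relations (\cite{HS,Fur2}) or through multiplicative convolution (\cite{Ma1}). A Lie algebraic relation between the harmonic coproduct and the defect of the pentagon equation is given in \cite{Re}.
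\end{rem}

\section{$\DMR^\DR(\kk)$ and $\DMR^{\DR,\B}(\kk)$ as stabilizers}\label{sect:3}

In \S\ref{sect:Y}, we encode each harmonic coproduct by a group-like Laurent series. In \S\ref{sect:T}, we attach such a series to any solution of the double shuffle equations and compute it. We compare these series in \S\ref{sect:comparison}.

\subsection{The series $Y_\nu$}\label{sect:Y}

Let $K:=\kk((s))$. An index $K$ indicates extension of scalars. For example, $\V_K=K\langle\langle e_0,e_1\rangle\rangle$, which contains $\V[[s]]$ as a subalgebra. The maps $\Delta^\omega$ and $\alpha_x$ do not lower the degree, so they extend $K$-linearly, and the extensions commute with taking the coefficient of any power of $s$. The coefficient of $s^{-1}$ is denoted $\Res$.

If $F\in\kk((t))$ and if $a$ is a series over $\kk$ without constant term, then $F(s-a)$ means the Taylor expansion $\sum_nF^{(n)}(s)(-a)^n/n!$. This is multiplicative in $F$, and $(s-a)^{-1}=\sum_{n\geq0}a^ns^{-n-1}$.

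For $\nu\in\kk$, let $h_\nu\in\kk[[t]]$ be the solution of $h''=\nu^2h/4$, $h(0)=0$, $h'(0)=1$. Thus $h_0(t)=t$ and $h_1(t)=2\sinh(t/2)$. Set
$$
Y_\nu(s;e_0,e_1):=h_\nu'(e_1)-\frac{h_\nu'}{h_\nu}(s-e_0)\,h_\nu(e_1)\in\W_K.
$$
For $\mu\in\kk^\times$, one has $h_\nu(\mu t)=\mu h_{\mu\nu}(t)$, therefore
\begin{equation}\label{eq:scaling}
Y_\nu(\mu s;\mu e_0,\mu e_1)=Y_{\mu\nu}(s;e_0,e_1).
\end{equation}

\begin{lem}\label{lem:Y}
$Y_0$ is group-like for $\Delta^\DR$, and $Y_1$ is group-like for $\Delta^\B$.
\end{lem}

\begin{proof}
The elements $y_n$ and $y_n^+$ have no terms of degree $<n$. So for any $u\in K$, the series $\sum_nu^ny_n$ and $\sum_nu^ny_n^+$ converge in $\W_K$. They are group-like for $\Delta^\DR$ and $\Delta^\B$ respectively. For $u=1/s$, the first is $1-(s-e_0)^{-1}e_1=Y_0$. For $u=1/(\exp(s)-1)$, the second is
$$
1-(\exp(s-e_0)-1)^{-1}(\exp(e_1)-1).
$$
Multiplying it on the right by the group-like element $\exp(-e_1/2)$ gives
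$$
\cosh(e_1/2)-\coth((s-e_0)/2)\sinh(e_1/2),
$$
which is $Y_1$.
\end{proof}

\subsection{The series $T$}\label{sect:T}

We use two symmetries of $\Delta$. Let $\tau:\V\to\V[[s]]$ be the algebra morphism $e_0\mapsto e_0-s$, $e_1\mapsto e_1$. It takes $\W$ to $\W[[s]]$, and commutes with $\Delta$ by \eqref{eq:Delta}. Let $\sigma$ be the anti-automorphism $y_n\mapsto(-1)^ny_n$ of $\W$. It commutes with $\Delta$ and satisfies
\begin{equation}\label{eq:sigma}
e_1\sigma(w)=S(w)e_1\quad\text{for }w\in\W;
\end{equation}
both properties hold on the $y_n$ and are stable under products.

Fix $\nu\in\kk$ and $\Phi\in\DMR_\nu(\kk)$, and omit the index $\Phi$ from $p,\gamma,\Psi,\psi$. The series
$$
T:=\tau(\psi)\cdot Y_0\cdot\tau(\sigma\psi)\in\W_K
$$
is group-like for $\Delta$, since its three factors are. Set
$$
E:=\Psi e_0\Psi^{-1},\qquad h(t):=\frac{t}{\gamma(t)\gamma(-t)},\qquad c(t):=\frac{h'(t)}{h(t)}=\frac1t+p(t)-p(-t).
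$$
As $p(t)=\nu^2t/24+O(t^2)$, one has $h(t)=t+\nu^2t^3/24+O(t^5)$.

\begin{lem}\label{lem:T}
{\rm(a)} $T=R(s)-c(s-E)h(e_1)$ for some $R(s)\in\V[[s]]$.

{\rm(b)} $p_T(t)=-c(s-t)$ in $K[[t]]$.

{\rm(c)} If $a,b$ are commuting series over $\kk$ without constant terms, then $\Res c(s-a)=1$ and $\Res\big(c(s-a)c(s-b)\big)=0$.
\end{lem}

\begin{proof}
(a) One has $\psi\in\Psi+\V e_0$, and hence $S\psi\in S\Psi+e_0\V$. By \eqref{eq:central}, $\tau$ fixes $\Phi$. So it fixes $\Psi$ and $S\Psi=\Phi^{-1}\gamma(-e_1)^{-1}$, and
$$
\tau(\psi)\in\Psi+\V[[s]](s-e_0),\qquad\tau(S\psi)\in S\Psi+(s-e_0)\V[[s]].
$$
Using \eqref{eq:sigma} and $S(\Psi)e_1=\Psi^{-1}h(e_1)$, we obtain, modulo $\V[[s]]$,
$$
T\equiv-\tau(\psi)(s-e_0)^{-1}\tau(S\psi)e_1\equiv-\Psi(s-e_0)^{-1}S(\Psi)e_1=-(s-E)^{-1}h(e_1)\equiv-c(s-E)h(e_1).
$$

(b) One has $p_\psi=p$, as $\gamma(t)=1+O(t^2)$. So the map $w\mapsto p_w$ takes the three factors of $T$ to $p(t-s)$, $-(s-t)^{-1}$ and $-p(s-t)$. Now apply \eqref{eq:additive}.

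(c) Write $c(t)=1/t+r(t)$, where $r$ is an odd power series. The first equality is then clear. Neither $(s-a)^{-1}(s-b)^{-1}$ nor $r(s-a)r(s-b)$ has a term in $s^{-1}$. The two remaining terms of the product have residues $r(a-b)$ and $r(b-a)$, which cancel.
\end{proof}

\begin{prop}\label{prop:T}
One has $T=Y_\nu(s;E,e_1)$. In particular, $Y_\nu(s;E,e_1)$ is group-like for $\Delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:T}, $\Res T=-h(e_1)$. Since $e_1$ is primitive, the residue of the equation $\Delta(T)=T\otimes T$ is
\begin{equation}\label{eq:residue}
h(e_1+f_1)=-\Res(T\otimes T).
\end{equation}
Apply the map $\W^{\otimes2}\to\W[[t]]$, $w\otimes w'\mapsto w\,p_{w'}(t)$. The left side becomes $h'(e_1)$. By Lemma \ref{lem:T}, the right side becomes
$$
\Res\big(T\,c(s-t)\big)=\Res\big(R(s)c(s-t)\big)-\Res\big(c(s-E)c(s-t)\big)h(e_1)=R(t).
$$
So $R$ is the constant series $h'(e_1)$, and
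$$
T=h'(e_1)-c(s-E)h(e_1).
$$
Substitute this into \eqref{eq:residue}. By Lemma \ref{lem:T}, (c), with $a=E\otimes1$ and $b=1\otimes E$, we get
$$
h(e_1+f_1)=h(e_1)h'(f_1)+h'(e_1)h(f_1).
$$
The coefficient of $f_1^2$ gives $h''=\nu^2h/4$. Therefore $h=h_\nu$.
\end{proof}

\subsection{Comparison of the coproducts}\label{sect:comparison}

\begin{prop}\label{prop:B}
One has
\begin{align*}
\DMR^\DR(\kk)&=\G_\qd^\DR(\kk)\cap\Stab(\Delta^{\M,\DR})(\kk),\\
\DMR^{\DR,\B}(\kk)&=\G_\qd^{\DR,\B}(\kk)\cap\Stab(\Delta^{\M,\DR/\B})(\kk).
\end{align*}
\end{prop}

\begin{proof}
Set $(\omega,\epsilon):=(\DR,0)$ for the first equality and $(\omega,\epsilon):=(\B,1)$ for the second. The left side is the set of all $x=(\mu,\Phi)\in\G(\kk)$ with $\Phi\in\DMR_{\mu\epsilon}(\kk)$. By Lemma \ref{lem:MW}, it contains the right side, and it remains to prove that any such $x$ satisfies $x\cdot\Delta^{\W,\omega}=\Delta^{\W,\DR}$.

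The series $Y:=Y_\epsilon(\mu s;e_0,e_1)$ is group-like for $\Delta^\omega$, by Lemma \ref{lem:Y} and the substitution $s\mapsto\mu s$. By \eqref{eq:scaling},
$$
\alpha_x(Y)=Y_\epsilon(\mu s;\mu E,\mu e_1)=Y_{\mu\epsilon}(s;E,e_1),
$$
which is group-like for $\Delta$ by Proposition \ref{prop:T}. So the algebra morphisms $\Delta\circ\alpha_x$ and $\alpha_x^{\otimes2}\circ\Delta^\omega$ agree on $Y$, and hence on the coefficient of $s^{-n}$ in $Y$. For $n\geq1$, this coefficient is
$$
-\mu^{-n}e_0^{n-1}h_\epsilon(e_1)=\mu^{-n}y_n+(\text{terms of degree}>n).
$$
These elements generate $\W$ topologically, so the two morphisms are equal.
\end{proof}

\begin{rem}\label{rem:B}
The infinitesimal version of $\tau$ and the reversal $\sigma$ are the tools of Racinet's Lie algebraic argument (\cite{Rac}, \S4; see also the appendix of \cite{Fur}). The residue computation above can be seen as a group version of that argument, valid for all $\nu$.

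For the KZ associator, $T$ is essentially the generating series of the multitangent functions. Its definition is then their `trifactorization', and Proposition \ref{prop:T} is their `reduction into monotangents', both due to Ecalle and Bouillot (\cite{Bou}). Kawamura and Maesaka (\cite{KM}) study this reduction as an equation on $\Phi$, also using the shift $e_0\mapsto e_0-s$. They identify it with the inertia-preserving condition, whose relation with the double shuffle equations is the subject of \cite{EF4}; see also \cite{Anz}. So we do not claim the identity itself as new. We have not found in the literature its derivation from \eqref{eq:residue}, or its use for proving Proposition \ref{prop:B}.

This use was suggested by the fact that connection matrices of difference equations are compatible with tensor products, which is exploited for Yangians in \cite{GTL}. For difference equations in double shuffle theory, see \cite{Ma2}.
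\end{rem}

\section{Bitorsor structures}\label{sect:4}

We prove the main theorem in \S\ref{sect:main}, and recover the equations of $\DMR^\B(\kk)$ in \S\ref{sect:equations}.

\subsection{The groups attached to the torsors}\label{sect:main}

Let $\mu\in\kk^\times$. We embed $\DMR_0(\kk)$ and $\DMR_0^\B(\kk)$ in $\G(\kk)$ by $g\mapsto(1,g)$, and $\DMR_\mu(\kk)$ by $\Phi\mapsto(\mu,\Phi)$.

\begin{thm}[\cite{EF3}, Theorem 3.14]\label{thm:main}
{\rm(a)} Each row of the table
$$
\begin{array}{|c|c|c|}
\hline
\text{left group}&\text{set}&\text{right group}\\
\hline
\Stab(\Delta^{\W,\DR})(\kk)&\Stab(\Delta^{\W,\DR/\B})(\kk)&\Stab(\Delta^{\W,\B})(\kk)\\
\Stab(\Delta^{\M,\DR})(\kk)&\Stab(\Delta^{\M,\DR/\B})(\kk)&\Stab(\Delta^{\M,\B})(\kk)\\
\DMR^\DR(\kk)&\DMR^{\DR,\B}(\kk)&\DMR^\B(\kk)\\
\DMR_0(\kk)&\DMR_\mu(\kk)&\DMR_0^\B(\kk)\\
\hline
\end{array}
$$
is a subbitorsor of $\G(\kk)$. In particular, the first two entries of each row form a torsor, whose attached group is the third entry.

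{\rm(b)} One has the inclusions of subgroups of $\G(\kk)$
$$
\mathsf{GT}(\kk)^{\mathrm{op}}\subset\DMR^\B(\kk)\subset\Stab(\Delta^{\M,\B})(\kk)\subset\Stab(\Delta^{\W,\B})(\kk).
$$
\end{thm}

\begin{proof}
(a) By (D2), Propositions \ref{prop:A} and \ref{prop:B}, and Lemma \ref{lem:MW},
$$
x_0\in\mathsf M(\kk)\subset\DMR^{\DR,\B}(\kk)\subset\Stab(\Delta^{\M,\DR/\B})(\kk)\subset\Stab(\Delta^{\W,\DR/\B})(\kk).
$$
So Lemma \ref{lem:transporter} applies to $z^\omega=\Delta^{\W,\omega}$, to $z^\omega=\Delta^{\M,\omega}$ and to $z^\omega=(\Delta^{\M,\omega},\kappa^\omega)$. This gives the first two rows and, by Proposition \ref{prop:B}, the third.

For the last row, let $(\lambda,g)\in\G(\kk)$ act on $\kk^\times$ by multiplication by $\lambda$, and take $z^\B=(\Delta^{\M,\B},\kappa^\B,1)$ and $z^\DR=(\Delta^{\M,\DR},\kappa^\DR,\mu)$. The set $\DMR_\mu(\kk)$ contains $(\mu,1)\circledast x_0$, because $(\mu,1)\in\DMR^\DR(\kk)$. So Lemma \ref{lem:transporter} applies again.

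(b) Let $y\in\mathsf{GT}(\kk)^{\mathrm{op}}$. By (D3) and (a),
$$
x_0\circledast y\in\mathsf M(\kk)\subset\DMR^{\DR,\B}(\kk)=x_0\circledast\DMR^\B(\kk),
$$
so $y\in\DMR^\B(\kk)$. The second inclusion holds by definition. The third is Lemma \ref{lem:MW} with $\omega=\omega'=\B$.
\end{proof}

\subsection{Equations for $\DMR^\B(\kk)$}\label{sect:equations}

\begin{cor}[\cite{EF3}, Theorem 4.5]\label{cor:equations}
An element $x=(\mu,g)$ of $\G_\qd^\B(\kk)$ lies in $\DMR^\B(\kk)$ if and only if $\psi_g$ is group-like for $\Delta^\B$.
\end{cor}

\begin{proof}
The condition is necessary by Lemma \ref{lem:MW}. If it holds, then $\theta_{x_0\circledast x}(1_\M)=\theta_{x_0}(\psi_g1_\M)$ is group-like for $\Delta^\DR$, because $\theta_{x_0}$ intertwines the two coproducts. Moreover $x_0\circledast x\in\G_\qd^{\DR,\B}(\kk)$. So $x_0\circledast x$ belongs to $\DMR^{\DR,\B}(\kk)=x_0\circledast\DMR^\B(\kk)$.
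\end{proof}

\begin{rem}
The deduction of Corollary \ref{cor:equations} from Theorem \ref{thm:main} follows \cite{EF3}. In Remark 4.7 of that paper, its authors note that they know no proof of this result which is independent of the theorems of \cite{Rac} and \cite{EF0}. The present proof uses neither.
\end{rem}

\end{document}
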